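\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[textheight=20cm, textwidth=14cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newproof{proof}{Proof}
\newproof{mainproof}{Proof of Theorem \ref{TH: Main}}
\newdefinition{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Frequency theorem for parabolic equations and its proof by unconstrained optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Frequency Theorem in the form obtained by M.~M.~Anikushin for semilinear parabolic equations. In this form no controllability is assumed, and the quadratic form may be unbounded in the main space. We define the Lyapunov functional as the maximum of one concave quadratic expression over all square-integrable pairs of functions. The equation and the initial condition enter only through a penalty on their residual in the frequency domain. The proof needs neither the regulator problem nor an auxiliary control system, and it gives the required operator by an explicit formula.
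\end{abstract}

\end{frontmatter}

\section{Introduction}

Let us first state the theorem to be proved. All spaces are complex until Section \ref{SEC: Real}. Let $\mathbb{H}$ and $\Xi$ be Hilbert spaces, let $G(t)$, $t \geq 0$, be a $C_{0}$-semigroup in $\mathbb{H}$ with generator $A$, and let $B$ belong to the space $\mathcal{L}(\Xi;\mathbb{H})$ of bounded operators from $\Xi$ to $\mathbb{H}$. Solutions of the \textit{control system}
\begin{equation}
\label{EQ: System}
\dot{v}(t) = Av(t) + B\xi(t), \qquad v(0)=v_{0},
\end{equation}
with $\xi(\cdot) \in L_{2}(0,T;\Xi)$ are understood in the mild sense:
\begin{equation}
\label{EQ: Mild}
v(t) = G(t)v_{0} + \int_{0}^{t}G(t-s)B\xi(s)ds \quad \text{for } t \in [0,T].
\end{equation}

We are also given a Hilbert space $\mathbb{H}_{\alpha}$, with norm $|\cdot|_{\alpha}$ and inner product $(\cdot,\cdot)_{\alpha}$, such that $\mathcal{D}(A) \subset \mathbb{H}_{\alpha} \subset \mathbb{H}$ and the second inclusion is continuous. For parabolic equations it is the domain of a fractional power of a sectorial operator. We write $R(p):=(pI-A)^{-1}$ and use the following condition.

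\begin{description}
\item[\textbf{(RES)}] The imaginary axis lies in the resolvent set of $A$, and
\[
M:=\sup_{\omega \in \mathbb{R}}\|R(i\omega)\|_{\mathbb{H} \to \mathbb{H}_{\alpha}} < \infty.
\]
\end{description}

Finally, let $\mathcal{F}$ be a bounded Hermitian form on the Hilbert space $\mathbb{Y}:=\mathbb{H}_{\alpha} \times \Xi$ with the norm $|(v,\xi)|^{2}_{\mathbb{Y}}=|v|^{2}_{\alpha}+|\xi|^{2}_{\Xi}$. In other words,
\[
\mathcal{F}(v,\xi) = (\mathcal{F}_{1}v,v)_{\alpha} + 2\operatorname{Re}(\mathcal{F}_{2}v,\xi)_{\Xi} + (\mathcal{F}_{3}\xi,\xi)_{\Xi},
\]
where the three operators are bounded and $\mathcal{F}_{1}$, $\mathcal{F}_{3}$ are self-adjoint. The next result is due to M.~M.~Anikushin (Theorem 1 in \cite{AnikushinParab}).\footnote{In item 1 of that statement the inverse on $A-i\omega I$ is missing. This is a misprint, as the definition of $\alpha_{3}$ in Section 2 of \cite{AnikushinParab} shows.}

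\begin{theorem}
\label{TH: Main}
Suppose that \textbf{(RES)} holds and that $A$ generates a $C_{0}$-semigroup in $\mathbb{H}_{\alpha}$ as well, i.~e. $G(t)$ restricts to a $C_{0}$-semigroup in $\mathbb{H}_{\alpha}$. Then these two statements are equivalent:

1. There is $\delta'>0$ such that $\mathcal{F}(R(i\omega)B\xi,\xi) \leq -\delta' |\xi|^{2}_{\Xi}$ whenever $\xi \in \Xi$ and $\omega \in \mathbb{R}$.

2. There are $\delta>0$ and a self-adjoint operator $P \in \mathcal{L}(\mathbb{H}_{\alpha})$ such that $V(v):=(Pv,v)_{\alpha}$ satisfies
\begin{equation}
\label{EQ: Dissipation}
V(v(T)) - V(v_{0}) + \int_{0}^{T} \mathcal{F}(v(t),\xi(t))dt \leq -\delta \int_{0}^{T}(|v(t)|^{2}_{\alpha}+|\xi(t)|^{2}_{\Xi})dt
\end{equation}
for all $T \geq 0$, $v_{0} \in \mathbb{H}_{\alpha}$ and $\xi(\cdot) \in L_{2}(0,T;\Xi)$ for which the solution \eqref{EQ: Mild} belongs to $C([0,T];\mathbb{H}_{\alpha})$.
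\end{theorem}

Item 1 is the \textit{frequency inequality}. It is shown in \cite{AnikushinParab} that it contains the Spectral Gap Condition as a special case and that $V$ provides the quadratic cones used to construct inertial manifolds.

The classical approach to such results in Hilbert spaces goes through the infinite-horizon regulator problem; see A.~L.~Likhtarnikov and V.~A.~Yakubovich \cite{Likhtarnikov1977} and J.-Cl.~Louis and D.~Wexler \cite{LouisWexler1991}. There $V(v_{0})$ is an optimal cost over the square-integrable solutions through $v_{0}$. Under the hypotheses of Theorem \ref{TH: Main} such solutions may not exist. For this reason the proof in \cite{AnikushinParab} has two stages. The first solves the regulator problem under a controllability assumption. It parametrizes the affine spaces of solutions by the closed graph theorem, minimizes over them, and compares three coercivity constants. The comparison uses a lemma from \cite{LouisWexler1991} on Fourier transforms of square-integrable mild solutions and a lemma on differentiability in the graph norm. The second stage follows A.~V.~Proskurnikov \cite{Proskurnikov2015}: it adds to \eqref{EQ: System} a new control with a large cost and verifies the hypotheses of the first stage for the enlarged system.

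The same scheme is used for delay equations in \cite{AnikushinDelay}. An approach through Lagrange subspaces of Hamiltonian systems is developed in \cite{AnikushinSA}, where $L_{2}$-controllability is assumed to obtain their nonoscillation. Related strict bounded real lemmas were proved by J.~A.~Ball, G.~J.~Groenewald and S.~ter~Horst \cite{BallDichotomy} for discrete-time systems with a dichotomy, and by J.~A.~Ball, S.~ter~Horst and M.~Kurula \cite{BallContinuous} for certain exponentially stable systems in continuous time. These works also obtain the functional by optimizing over trajectories.

We dispense with trajectories on the half-line altogether. Formally, the Fourier transform turns \eqref{EQ: System} into $\hat{v}=R(i\omega)(v_{0}+B\hat{\xi})$. Instead of imposing this relation we penalize its residual. For a small $\delta>0$ and a large fixed $\gamma$ we put
\begin{equation}
\label{EQ: Idea}
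\begin{split}
V(v_{0}):=\max_{v(\cdot),\,\xi(\cdot)}\bigg\{ &\int_{0}^{\infty}\big(\mathcal{F}(v,\xi)+\delta|v|^{2}_{\alpha}+\delta|\xi|^{2}_{\Xi}\big)dt \\
&- \frac{\gamma}{2\pi}\int_{-\infty}^{\infty}\big|\hat{v}(\omega)-R(i\omega)(v_{0}+B\hat{\xi}(\omega))\big|^{2}_{\alpha}d\omega \bigg\},
\end{split}
\end{equation}
where $(v(\cdot),\xi(\cdot))$ runs over the \textit{whole} space $L_{2}(0,\infty;\mathbb{Y})$. The frequency inequality makes the expression in braces uniformly concave, so its maximum is found by completing the square. If a competitor for $v(T)$ is preceded by a true solution leading from $v_{0}$ to $v(T)$, the residual is merely multiplied by $e^{-i\omega T}$. Hence the penalty does not change, and \eqref{EQ: Dissipation} follows.

Several ingredients of this argument are known. Deriving a dissipation inequality from an optimal value by concatenation is the method of J.~C.~Willems \cite{Willems1972}. Penalizing the state equation is the $\varepsilon$-method of A.~V.~Balakrishnan \cite{Balakrishnan1968}. In the present context the closest precedent is Proskurnikov's additional control, which is a penalized defect in the differential equation; the competitors there are still mild solutions with the prescribed initial value. Formulas for an optimal cost through the inverse of a Toeplitz operator, like \eqref{EQ: P} below, are familiar for stable systems (see M.~Weiss and G.~Weiss \cite{WeissWeiss1997}). What we have not met elsewhere is the penalty in \eqref{EQ: Idea}. It is measured after applying the resolvent on the imaginary axis, and it absorbs the initial condition. It is therefore finite on all pairs, whether or not the system can be stabilized. Our argument does not address the regulator problem itself (Theorem 2 in \cite{AnikushinParab}), which Theorem \ref{TH: Main} turns out not to need.

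The plan is the following. Section \ref{SEC: Residuals} contains three elementary lemmas on the residual, and Section \ref{SEC: Optimization} proves Theorem \ref{TH: Main}. Apart from basic Hilbert space theory, we use only the Plancherel theorem and the first properties of $C_{0}$-semigroups, for which we refer to K.-J.~Engel and R.~Nagel \cite{EngelNagel2000}. Section \ref{SEC: Real} records two consequences.

\section{Residuals in the frequency domain}
\label{SEC: Residuals}

Throughout this section the hypotheses of Theorem \ref{TH: Main} are in force. Functions given on $[0,T]$ or $(0,\infty)$ are extended to $\mathbb{R}$ by zero, and $\hat{f}(\omega)=\int_{\mathbb{R}} e^{-i\omega t}f(t)dt$. The Plancherel theorem says that, for any Hilbert space $\mathbb{X}$, this transform extends from $L_{1} \cap L_{2}$ to a unitary operator from $L_{2}(\mathbb{R},dt;\mathbb{X})$ onto $L_{2}(\mathbb{R},d\omega/2\pi;\mathbb{X})$. It commutes with constant bounded operators and takes $f(\cdot-T)$ to $e^{-i\omega T}\hat{f}$.

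Put $\mathcal{Z}:=L_{2}(0,\infty;\mathbb{Y})$ and $\mathcal{K}:=L_{2}(\mathbb{R},d\omega/2\pi;\mathbb{H}_{\alpha})$. For $z=(v(\cdot),\xi(\cdot)) \in \mathcal{Z}$ and $v_{0} \in \mathbb{H}_{\alpha}$ we define
\begin{equation}
(Nz)(\omega):=\hat{v}(\omega)-R(i\omega)B\hat{\xi}(\omega), \qquad (Ev_{0})(\omega):=R(i\omega)v_{0}.
\end{equation}
Thus the residual in \eqref{EQ: Idea} is $Nz-Ev_{0}$. The proof of the first lemma uses the shift of the resolvent known from the proof of the Gearhart--Pr\"{u}ss theorem (see Chapter V in \cite{EngelNagel2000}).

\begin{lemma}
\label{LEM: Bounded}
We have $N \in \mathcal{L}(\mathcal{Z};\mathcal{K})$ and $E \in \mathcal{L}(\mathbb{H}_{\alpha};\mathcal{K})$.
\end{lemma}
\begin{proof}
By \textbf{(RES)} and the resolvent identity, $R(i\omega)$ is a bounded continuous function of $\omega$ with values in $\mathcal{L}(\mathbb{H};\mathbb{H}_{\alpha})$, and hence also in $\mathcal{L}(\mathbb{H}_{\alpha})$. So $N$ is bounded by the Plancherel theorem.

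Take $\nu$ greater than the growth bounds of $G(t)$ in $\mathbb{H}$ and in $\mathbb{H}_{\alpha}$. The map $v_{0} \mapsto e^{-\nu t}G(t)v_{0}$ is bounded from $\mathbb{H}_{\alpha}$ to $L_{2}(0,\infty;\mathbb{H}_{\alpha})$, and the Fourier transform of this function is $R(\nu+i\omega)v_{0}$. Since
\begin{equation}
\label{EQ: Shift}
R(i\omega)v_{0} = (I+\nu R(i\omega))R(\nu+i\omega)v_{0},
\end{equation}
the operator $E$ is bounded too. \qed
\end{proof}

The second lemma is all that the construction of $P$ needs to know about solutions.

\begin{lemma}
\label{LEM: Segment}
Let $v(\cdot)$ and $\xi(\cdot)$ on $[0,T]$ be as in item 2 of Theorem \ref{TH: Main}, and let $z_{T} \in \mathcal{Z}$ be the pair $(v(\cdot),\xi(\cdot))$ extended by zero. Then
\begin{equation}
\label{EQ: Segment}
Nz_{T} = Ev_{0}-e^{-i\omega T}Ev(T).
\end{equation}
\end{lemma}
\begin{proof}
Let $h \in \mathbb{H}$ and $0 \leq s \leq T$. Since $R(i\omega)h \in \mathcal{D}(A)$, the $\mathbb{H}$-valued function $e^{-i\omega t}G(t-s)R(i\omega)h$ of $t \geq s$ has the derivative $-e^{-i\omega t}G(t-s)h$. Therefore
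\[
\int_{s}^{T}e^{-i\omega t}G(t-s)h\,dt = R(i\omega)\big(e^{-i\omega s}h-e^{-i\omega T}G(T-s)h\big).
\]
Multiply \eqref{EQ: Mild} by $e^{-i\omega t}$ and integrate over $[0,T]$. On the left we get $\hat{v}(\omega)$, since the integral has the same value in $\mathbb{H}$ and in $\mathbb{H}_{\alpha}$. On the right we change the order of integration and use the above identity, first with $s=0$, $h=v_{0}$ and then with $h=B\xi(s)$. By \eqref{EQ: Mild} at $t=T$, the result is
\[
\hat{v}(\omega) = R(i\omega)\big(v_{0}+B\hat{\xi}(\omega)-e^{-i\omega T}v(T)\big),
\]
which is \eqref{EQ: Segment}. \qed
\end{proof}

The third lemma fixes the constants $\delta$ and $\gamma$. It is a uniform version of the lemma of P.~Finsler \cite{Finsler1937}; a similar estimate is made in Section 3 of \cite{AnikushinParab}.

\begin{lemma}
\label{LEM: Finsler}
If the frequency inequality holds, then there are $\delta>0$ and $\gamma \geq 0$ such that for all $(v,\xi) \in \mathbb{Y}$ and $\omega \in \mathbb{R}$
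\begin{equation}
\label{EQ: Finsler}
\mathcal{F}(v,\xi)+2\delta|(v,\xi)|^{2}_{\mathbb{Y}} \leq \gamma|v-R(i\omega)B\xi|^{2}_{\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
Define $\delta$ by $3\delta(1+M^{2}\|B\|^{2})=\delta'$, and let $q$ be the norm of the self-adjoint operator in $\mathbb{Y}$ that represents the form on the left of \eqref{EQ: Finsler}. Write $(v,\xi)=y+r$ with $y=(R(i\omega)B\xi,\xi)$ and $r=(v-R(i\omega)B\xi,0)$. Then $\mathcal{F}(y) \leq -\delta'|\xi|^{2}_{\Xi} \leq -3\delta|y|^{2}_{\mathbb{Y}}$. Consequently, the left side of \eqref{EQ: Finsler} does not exceed
\[
-\delta|y|^{2}_{\mathbb{Y}}+2q|y|_{\mathbb{Y}}|r|_{\mathbb{Y}}+q|r|^{2}_{\mathbb{Y}} \leq (q+q^{2}/\delta)|r|^{2}_{\mathbb{Y}},
\]
and we take $\gamma:=q+q^{2}/\delta$. \qed
\end{proof}

\section{Optimization without constraints}
\label{SEC: Optimization}

\begin{mainproof}
Assume item 1 and take $\delta$ and $\gamma$ from Lemma \ref{LEM: Finsler}. Let $Q \in \mathcal{L}(\mathcal{Z})$ be the self-adjoint operator with
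\[
(Qz,z)_{\mathcal{Z}} = \int_{0}^{\infty}\big(\mathcal{F}(z(t))+\delta|z(t)|^{2}_{\mathbb{Y}}\big)dt.
\]
The expression in braces in \eqref{EQ: Idea} is
\begin{equation}
\mathcal{J}(v_{0},z):=(Qz,z)_{\mathcal{Z}}-\gamma\|Nz-Ev_{0}\|^{2}_{\mathcal{K}}, \qquad v_{0} \in \mathbb{H}_{\alpha}, \ z \in \mathcal{Z}.
\end{equation}
Substitute $(v,\xi)=\hat{z}(\omega)$ in \eqref{EQ: Finsler} and integrate in $\omega$. By the Plancherel theorem, $(Qz,z)_{\mathcal{Z}}+\delta\|z\|^{2}_{\mathcal{Z}} \leq \gamma\|Nz\|^{2}_{\mathcal{K}}$. Thus the bounded self-adjoint operator $S:=\gamma N^{*}N-Q$ satisfies $S \geq \delta I$ and has a bounded inverse. With $z_{*}:=\gamma S^{-1}N^{*}Ev_{0}$, completing the square gives
\[
\mathcal{J}(v_{0},z) = -(S(z-z_{*}),z-z_{*})_{\mathcal{Z}}+(Sz_{*},z_{*})_{\mathcal{Z}}-\gamma\|Ev_{0}\|^{2}_{\mathcal{K}}.
\]
Hence $V(v_{0}):=\max_{z \in \mathcal{Z}}\mathcal{J}(v_{0},z)$ equals $(Pv_{0},v_{0})_{\alpha}$, where
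\begin{equation}
\label{EQ: P}
P:=E^{*}\big(\gamma^{2}NS^{-1}N^{*}-\gamma I\big)E.
\end{equation}
By Lemma \ref{LEM: Bounded}, this is a bounded self-adjoint operator in $\mathbb{H}_{\alpha}$.

Now let $z_{T}$ be as in Lemma \ref{LEM: Segment}. For an arbitrary $z \in \mathcal{Z}$ put $\widetilde{z}:=z_{T}+z(\cdot-T)$. Then $N\widetilde{z}=Nz_{T}+e^{-i\omega T}Nz$, and \eqref{EQ: Segment} yields
\begin{equation}
N\widetilde{z}-Ev_{0} = e^{-i\omega T}\big(Nz-Ev(T)\big).
\end{equation}
So the two residuals have equal norms in $\mathcal{K}$. Since $\widetilde{z}$ coincides with $z_{T}$ on $(0,T)$ and with $z(\cdot-T)$ on $(T,\infty)$, we obtain
\[
V(v_{0}) \geq \mathcal{J}(v_{0},\widetilde{z}) = \int_{0}^{T}\big(\mathcal{F}(z_{T}(t))+\delta|z_{T}(t)|^{2}_{\mathbb{Y}}\big)dt+\mathcal{J}(v(T),z).
\]
Taking the maximum over $z$ gives \eqref{EQ: Dissipation}.

Conversely, assume item 2. Given $\omega \in \mathbb{R}$ and $\xi_{0} \in \Xi$, put $v_{0}:=R(i\omega)B\xi_{0} \in \mathcal{D}(A) \subset \mathbb{H}_{\alpha}$. Then $v(t)=e^{i\omega t}v_{0}$ is continuous in $\mathbb{H}_{\alpha}$ and is a classical, hence mild, solution of \eqref{EQ: System} with $\xi(t)=e^{i\omega t}\xi_{0}$. Both $V$ and $\mathcal{F}$ are constant along it. So \eqref{EQ: Dissipation} with $T=1$ gives $\mathcal{F}(v_{0},\xi_{0}) \leq -\delta|\xi_{0}|^{2}_{\Xi}$, which is item 1 with $\delta'=\delta$. \qed
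\end{mainproof}

\begin{remark}
A scalar example shows why controllability plays no role. Let all the spaces be $\mathbb{C}$, and let $A=1$, $B=0$ and $\mathcal{F}(v,\xi)=|v|^{2}-|\xi|^{2}$. No solution with $v_{0} \not= 0$ is square-integrable on $(0,\infty)$. Inequality \eqref{EQ: Finsler} holds with $\delta=1/2$ and $\gamma=2$. Here $Ev_{0}$ is the Fourier transform of the function equal to $-e^{t}v_{0}$ for $t<0$ and to zero for $t>0$, so it is orthogonal to every $Nz$. Therefore $\mathcal{J}(v_{0},z)=-\frac{1}{2}\|z\|^{2}_{\mathcal{Z}}-|v_{0}|^{2}$ and $P=-1$. The unstable mode leaves a residual in negative time, which cannot be removed but has a finite cost.
\end{remark}

\section{Realification and compactness of the operator $P$}
\label{SEC: Real}

The applications in \cite{AnikushinParab} rest on the real form of the theorem (Theorem 4 there), which follows as usual. Let the spaces and the operators $A$, $B$ be real, and let $\mathcal{F}$ be a bounded quadratic form on $\mathbb{Y}$. Its Hermitian extension to the complexification $\mathbb{Y}^{\mathbb{C}}$ is $\mathcal{F}^{\mathbb{C}}(y_{1}+iy_{2}):=\mathcal{F}(y_{1})+\mathcal{F}(y_{2})$.

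\begin{corollary}
Theorem \ref{TH: Main} holds in real spaces if \textbf{(RES)} and item 1 are understood for $A^{\mathbb{C}}$, $B^{\mathbb{C}}$ and $\mathcal{F}^{\mathbb{C}}$.
\end{corollary}
\begin{proof}
Under item 1, let $\widetilde{P}$ be the operator given by Theorem \ref{TH: Main} in $\mathbb{H}^{\mathbb{C}}_{\alpha}$. The bounded symmetric bilinear form $\operatorname{Re}(\widetilde{P}v,w)_{\alpha}$ on the real space $\mathbb{H}_{\alpha}$ is represented by a self-adjoint operator $P$. The quadratic forms of $P$ and $\widetilde{P}$ agree on real vectors, so \eqref{EQ: Dissipation} holds for real solutions. Conversely, adding the inequalities \eqref{EQ: Dissipation} for the real and imaginary parts of a complex solution gives the complex item 2 with the operator $P^{\mathbb{C}}$, and hence item 1. \qed
\end{proof}

Compactness of operators provided by the Likhtarnikov--Yakubovich theorem was studied in \cite{AnikushinCompact}. For our operator it can be read off from \eqref{EQ: P}.

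\begin{corollary}
Let the hypotheses of Theorem \ref{TH: Main} and the frequency inequality hold. If $G(t)$ is compact in $\mathbb{H}_{\alpha}$ for every $t>0$, then the operator $P$ from \eqref{EQ: P} is compact.
\end{corollary}
\begin{proof}
Let $v_{n} \to 0$ weakly in $\mathbb{H}_{\alpha}$ and let $\nu$ be as in the proof of Lemma \ref{LEM: Bounded}. Then $v_{n}$ is bounded and $|G(t)v_{n}|_{\alpha} \to 0$ for each $t>0$. By dominated convergence, $e^{-\nu t}G(t)v_{n} \to 0$ in $L_{2}(0,\infty;\mathbb{H}_{\alpha})$, and \eqref{EQ: Shift} gives $Ev_{n} \to 0$ in $\mathcal{K}$. Thus $E$ is compact, and so is $P$. \qed
\end{proof}

\end{document}
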